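\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Nonlinear CKN inequalities]{Sharp nonlinear Caffarelli-Kohn-Nirenberg inequalities for curl-free vector fields: symmetry and symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Caffarelli-Kohn-Nirenberg (CKN) inequalities that bound a weighted $L^q$ norm, $q>2$, of a curl-free vector field by a weighted $L^2$ norm of its gradient. If the gradient carries the weight $|x|^{-2a}$ with $0\le a\le N/2-\sqrt{N+9}$, we compute the sharp constant for every $q$ up to the Sobolev exponent. Apart from the translation invariant endpoint, we also find all extremals, which are radial. The restriction $a\ge0$ is necessary, and $9$ cannot be replaced by a number smaller than $7$.

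We also treat the second order inequalities with a weighted Laplacian. For $N\ge7$ and $a>-N/2$, radial functions are optimal for every $q$ if and only if $a\le0$. For general parameters we give explicit criteria for symmetry and for symmetry breaking. In the first family they agree asymptotically, uniformly in the dimension.
\end{abstract}
\subjclass[2020]{26D10, 46E35, 35A23, 35B06}
\keywords{Caffarelli-Kohn-Nirenberg inequalities, curl-free vector fields, sharp constants, symmetry breaking}
\maketitle

\section{Introduction}

Let $N\ge2$, $a\in\R$, and let $q$ be finite with $2<q\le2^*:=\frac{2N}{N-2}$. Put $b=a+1-N(\frac12-\frac1q)$. We address two problems.

\begin{enumerate}[a).]
\item Find the best constant and the extremals in
\begin{equation}\label{type1}
\int_{\R^N}\frac{|\nabla\bU|^2}{|x|^{2a}}\,dx\ge C_1(N,a,q)\left(\int_{\R^N}\frac{|\bU|^q}{|x|^{bq}}\,dx\right)^{2/q},
\end{equation}
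where $\bU$ ranges over the set $\mathcal D$ of curl-free fields in $C_0^\infty(\R^N\setminus\{0\};\R^N)$.
\item Do the same for the second order inequality
\begin{equation}\label{type2}
\int_{\R^N}\frac{|\Delta u|^2}{|x|^{2a}}\,dx\ge C_2(N,a,q)\left(\int_{\R^N}\frac{|\nabla u|^q}{|x|^{bq}}\,dx\right)^{2/q},\qquad \bU=\nabla u\in\mathcal D.
\end{equation}
\end{enumerate}
The two problems coincide when $a=0$.

\medskip
\paragraph{\textbf{State of the art.}}
For scalar functions, \eqref{type1} is the best known of the inequalities in \cite{CKN}. Its extremals are radial for $0\le a<\frac{N-2}2$ \cite{Lieb,ChCh}. Catrina and Wang \cite{CW} found that symmetry can break when $a<0$, and Felli and Schneider \cite{FS} located the linear instability of the radial solution. Dolbeault, Esteban and Loss \cite{DEL} proved that this instability is the only obstruction: for $q<2^*$, symmetry holds exactly when
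\begin{equation}\label{FS}
\Lambda\,(q^2-4)\le4(N-1),\qquad\text{where here }\Lambda=\left(\tfrac N2-1-a\right)^2>0.
\end{equation}
A spinor version is studied in \cite{DEFL}.

\medskip
\paragraph{\textbf{Inequalities for vector fields with constraints.}}
Costin and Maz'ya \cite{CM} showed that a differential constraint can improve the constant in Hardy's inequality. For curl-free fields, the case $q=2$ of \eqref{type1} was solved by Hamamoto and Takahashi \cite{HT19,HT21}. The case $q=2$ of \eqref{type2} is the Hardy-Rellich inequality, see \cite{TZ}. Sharp uncertainty principles for curl-free and solenoidal fields were obtained in \cite{CFL20,Ham}.

Our starting point is the paper of Cazacu, Flynn and Lam \cite{CFL}. They proved sharp $L^2$-CKN inequalities for both energies above. For the first one they showed that radial fields are optimal if
\begin{equation}\label{CFLcond}
\left(\tfrac N2-a\right)^2\ge N+1.
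\end{equation}
Later work treats stability and further weights \cite{DN}, low dimensions \cite{JS,HY}, and $L^p$ inequalities of Hardy type \cite{Das}. In these results the integrals being compared have the same exponent. The critical inequality in \cite{WZ} is nonlinear, but concerns the curl operator. We know of no earlier determination of the weighted constants $C_1$, $C_2$ for $q>2$.

The usual tools do not apply directly. Spherical harmonics do not diagonalize the $L^q$ norm, and Schwarz symmetrization does not respect the constraint. The symmetrization of gradient fields in \cite{INN} decreases $L^q$ norms for $q>2$, which is the wrong direction here.

\medskip
\paragraph{\textbf{The method.}}
We use two arguments. The first combines a spectral estimate from \cite{HT21,CFL} with Kato's inequality and reduces the problem to \cite{DEL}. It fails near $(a,q)=(0,2^*)$, where the scalar problem for $|\bU|$ violates the Felli-Schneider condition. The second works on the level sets of the potential $u$. We write the energy as a square, which controls the variation of a flux through the level sets, plus a tangential part, which is estimated by a sharp Sobolev inequality on each level set. The splitting of the Hessian along level sets goes back to Sternberg and Zumbrun \cite{SZ}. Michael-Simon inequalities on level sets were used, without sharp constants, by Cabr\'e and Sanch\'on \cite{CS}.

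\section{Main results}

Let $X_a$ be the closure of $\mathcal D$ for the norm whose square is $\int|x|^{-2a}(|\nabla\bU|^2+|x|^{-2}|\bU|^2)\,dx$. Extremals are sought in $X_a\setminus\{0\}$. Set
\[
\Lambda_1=\left(\tfrac N2-1-a\right)^2+N-1,\qquad\Lambda_2=\left(\tfrac N2+a\right)^2,
\]
and, for $\Lambda>0$,
\[
K(\Lambda,q)=\frac{q\Lambda}2\left(\frac{2\sqrt\pi\,|\Sp^{N-1}|}{(q-2)\sqrt\Lambda}\,\frac{\Gamma\big(\frac q{q-2}\big)}{\Gamma\big(\frac q{q-2}+\frac12\big)}\right)^{1-\frac2q}.
\]
If $\Lambda_j>0$, the best constant among radial fields $g(|x|)x$ in the $j$-th problem is $K(\Lambda_j,q)$, see Section \ref{prelim}. The radial extremals are the nonzero multiples of
\begin{equation}\label{ext}
|x|^{a-\frac N2+\sqrt{\Lambda_j}}\left(1+\lambda|x|^{(q-2)\sqrt{\Lambda_j}}\right)^{-\frac2{q-2}}x,\qquad\lambda>0.
\end{equation}
We say that \emph{symmetry holds} if $C_j=K(\Lambda_j,q)$, and that \emph{symmetry is broken} if $C_j<K(\Lambda_j,q)$. \emph{Strict symmetry} means that symmetry holds and every extremal is a multiple of a field \eqref{ext}.

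Our first result concerns \eqref{type1}.

\begin{theorem}\label{T1}
\begin{enumerate}[(1)]
\item Let $N\ge9$ and $0\le a\le\frac N2-\sqrt{N+9}$, or let $N\in\{7,8\}$ and $a=0$. Then
\[
C_1(N,a,q)=K(\Lambda_1,q)\qquad\text{for every }q\in(2,2^*],
\]
and symmetry is strict if $(a,q)\ne(0,2^*)$.
\item If $N\ge3$ and $a<0$, symmetry is broken for $q=2^*$. If moreover $N\ge8$, then $C_1(N,a,2^*)=K(N^2/4,2^*)$ and there is no extremal.
\item If \eqref{CFLcond} fails, symmetry is broken for all $q$ close to $2$. If $\tau<7$ is fixed, $a=\frac N2-\sqrt{N+\tau}$ and $N$ is large, symmetry is broken for $q=2^*$.
\end{enumerate}
\end{theorem}

Thus, on the branch $0\le a<N/2$, the range \eqref{CFLcond} of the quadratic theory persists for all exponents, except possibly on an interval of length less than $4/\sqrt{N+1}$. For \eqref{type2} the corresponding range can be found exactly.

\begin{theorem}\label{T2}
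Let $a>-N/2$.
\begin{enumerate}[(1)]
\item For $N\ge7$, $C_2(N,a,q)=K(\Lambda_2,q)$ holds for every $q\in(2,2^*]$ if and only if $a\le0$.
\item For $N\ge4$, $C_2(N,a,2^*)=K(\Lambda_2,2^*)$ holds if and only if $a\le0$.
\end{enumerate}
In both cases symmetry is strict when $a\le0$ and $(a,q)\ne(0,2^*)$. If $a\le-1$, strict symmetry holds for all $N\ge3$ and all $q$.
\end{theorem}

The unweighted point $(a,q)=(0,2^*)$ enters only as a corner of these ranges. The problem is translation invariant there, and we do not classify its extremals. On the rest of the line $a=0$ we get the Hardy-Sobolev inequality for gradients.

\begin{corollary}\label{C1}
Let $N\ge7$, $0<s<2$ and $q=\frac{2(N-s)}{N-2}$. For $\nabla u\in X_0$,
\[
\int_{\R^N}|\Delta u|^2dx\ge K\Big(\frac{N^2}4,q\Big)\left(\int_{\R^N}\frac{|\nabla u|^q}{|x|^s}\,dx\right)^{2/q}.
\]
Equality holds if and only if $\nabla u$ is a multiple of $\big(1+\lambda|x|^{\frac{N(2-s)}{N-2}}\big)^{-\frac{N-2}{2-s}}x$ for some $\lambda>0$.
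\end{corollary}

Both theorems rest on criteria that apply to general parameters. Put
\[
m=\tfrac N2-2-a,\qquad\beta_1=4m+2-N,\qquad\beta_2=N-2-4(1+a)^2.
\]
Given $\Lambda>0$ and $\beta\in\R$, define
\[
\delta=m^2+1+\beta,\qquad c=\frac{\Lambda(q^2-4)}{4(N-1)},
\]
and, for $N\ge4$,
\[
M(q)=\begin{pmatrix}2q-\dfrac{\Lambda(q-2)}{N-3}&-3qm\\[8pt]-3qm&(5q+2)m^2+(q+2)\beta-2(N-2)+2\Lambda(q-2)\end{pmatrix}.
\]
For $\beta=\beta_1$ we have $\delta=(\frac N2-a)^2-N-1$, so \eqref{CFLcond} reads $\delta\ge0$.

\begin{theorem}\label{T3}
Let $j\in\{1,2\}$, $\beta=\beta_j$ and $\Lambda=\Lambda_j>0$.
\begin{enumerate}[(A)]
\item If $c\le1$ and $c(m^2+1)\le\delta$, symmetry holds. It is strict if $c(m^2+1)<\delta$.
\item If $N\ge4$, $\Lambda(q-2)\le q+\frac{2(N-1)q}{q+2}$ and $M(q)$ is positive semidefinite, symmetry holds. It is strict if $M(q)$ is positive definite.
\item If $(q-2)\Lambda\,(2qm^2-N+1)>(N-1)(q+2)\delta$, symmetry is broken.
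\end{enumerate}
\end{theorem}

In particular, the asymptotic threshold for \eqref{type1} is \eqref{FS} with $\Lambda$ replaced by $\Lambda_1$.

\begin{corollary}\label{C2}
For every $\varepsilon\in(0,1)$ there is $R$, independent of $N$, with the following property. If $(\frac N2-a)^2\ge RN$, then strict symmetry holds in \eqref{type1} when $\Lambda_1(q^2-4)\le4(N-1)(1-\varepsilon)$, and symmetry is broken when $\Lambda_1(q^2-4)\ge4(N-1)(1+\varepsilon)$.
\end{corollary}

For $N=2$, rotating $\bU$ by a right angle gives the same results on \eqref{type1} for divergence-free fields.

The picture is not complete. The criteria (A), (B) and (C) leave a gap, so we do not determine the exact transition curve. Corollary \ref{C1} fails for $N=3,4$ and $s$ close to $2$, by Theorem \ref{T1}(3), but we cannot decide whether it holds for all $s$ when $N=5,6$.

\section{Preliminary}\label{prelim}

We write $n=N-1$ and $\omega=|\Sp^n|$.

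\subsection{Reduction to the cylinder}
Let $x=e^t\sigma$ with $(t,\sigma)\in\Cy=\R\times\Sp^n$. We give $\Cy$ the product metric and put $\be=\partial_t$. From now on $\nabla$ and $\dv$, applied to objects on $\Cy$, are covariant, and $\nabla=(\partial_t,\nabla_\sigma)$.

A field $\bU\in\mathcal D$ has a smooth potential $u$ that is constant near $0$ and near infinity. Write
\[
\bU=|x|^{-m-1}(f\sigma+\bZ),\quad\bZ\perp\sigma,\qquad\text{and set}\qquad\bV=f\be+\bZ.
\]
Then $\bV=e^{mt}\nab u$ on $\Cy$, where we abbreviate \providecommand{\nab}{\nabla}$\nabla u=(\partial_tu,\nabla_\sigma u)$. Hence
\begin{equation}\label{curl}
\nabla_\sigma f=\partial_t\bZ-m\bZ,\qquad\int_\Cy f\dv_\sigma\bZ=-\int_\Cy\bZ\cdot\nabla_\sigma f=m\int_\Cy|\bZ|^2.
\end{equation}
The norm of $X_a$ is equivalent to $\|\bV\|_{H^1(\Cy)}$, and $\int|x|^{-bq}|\bU|^qdx=\|\bV\|_q^q$. Define
\[
Q_{\beta,\Lambda}(\bV)=\int_\Cy|\nabla\bV|^2+\Lambda|\bV|^2+\beta|\bZ|^2.
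\]

\begin{lemma}\label{L1}
The left sides of \eqref{type1} and \eqref{type2} equal $Q_{\beta_1,\Lambda_1}(\bV)$ and $Q_{\beta_2,\Lambda_2}(\bV)$. Moreover,
\begin{align}
\int_\Cy(\dv\bV)^2&=\int_\Cy|\nabla\bV|^2+(n-1-m^2)|\bZ|^2,\label{bochner}\\
\int_\Cy|\nabla_\sigma\bV|^2&\ge(m^2+1)\int_\Cy|\bZ|^2.\label{gap}
\end{align}
\end{lemma}

\begin{proof}
Integration by parts gives $\int(\dv\bV)^2=\int\nabla_iV_j\nabla_jV_i+\mathrm{Ric}(\bV,\bV)$. Here $\mathrm{Ric}(\bV,\bV)=(n-1)|\bZ|^2$, and \eqref{curl} yields
\[
|\nabla\bV|^2-\nabla_iV_j\nabla_jV_i=|\partial_t\bZ-\nabla_\sigma f|^2=m^2|\bZ|^2.
\]
This proves \eqref{bochner}.

Estimate \eqref{gap} is essentially in \cite{HT21,CFL}. By \eqref{curl}, $\int|\nabla_\sigma f|^2=\int|\partial_t\bZ|^2+m^2|\bZ|^2$. On each sphere $\bZ=\nabla_\sigma\varphi$ with $\varphi=e^{mt}u$. The first nonzero eigenvalue of $\Sp^n$ is $n$, so
\[
\int|\nabla_\sigma\bZ|^2=\int(\Delta_\sigma\varphi)^2-(n-1)|\bZ|^2\ge\int|\bZ|^2.
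\]
Adding the two estimates gives \eqref{gap}.

In polar coordinates the left side of \eqref{type1} is
\[
\int_\Cy|\partial_t\bV-(m+1)\bV|^2+|\nabla_\sigma f-\bZ|^2+|\nabla_\sigma\bZ+f\,\mathrm{Id}|^2.
\]
By \eqref{curl} this equals $\int|\nabla\bV|^2+(m+1)^2|\bV|^2+nf^2+(4m+1)|\bZ|^2=Q_{\beta_1,\Lambda_1}(\bV)$.

The left side of \eqref{type2} is $\int(\dv\bV+Lf)^2$ with $L=\frac N2+a$. By \eqref{curl} and \eqref{bochner} it equals $Q_{\beta,L^2}(\bV)$ with $\beta=n-1-(L-m)^2=\beta_2$.
\end{proof}

\subsection{The radial problem}
If $\bZ=0$, then $f=f(t)$ by \eqref{curl}, and $Q_{\beta,\Lambda}(\bV)=\omega\int f'^2+\Lambda f^2$. By the classical inequality of Sz.-Nagy \cite{Nagy}, the quotient $Q_{\beta,\Lambda}(\bV)/\|\bV\|_q^2$ is minimized among such fields exactly by the multiples and translates of
\[
v_*(t)=\Big(\cosh\tfrac{(q-2)\sqrt\Lambda\,t}2\Big)^{-\frac2{q-2}}.
\]
These correspond to the fields \eqref{ext}. We have $v_*'^2=\Lambda(v_*^2-v_*^q)$ and $-v_*''+\Lambda v_*=\frac q2\Lambda v_*^{q-1}$. With $\Theta=\omega\int v_*^q$ it follows that
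\begin{equation}\label{moments}
\omega\int v_*^2=\frac{q+2}4\,\Theta,\qquad\omega\int v_*'^2=\frac{q-2}4\,\Lambda\Theta,\qquad K(\Lambda,q)=\frac q2\,\Lambda\Theta^{1-\frac2q},
\end{equation}
and the minimum is $K(\Lambda,q)$. This constant is proportional to $\Lambda^{\frac12+\frac1q}$. We also record that
\begin{equation}\label{conc}
C_j(N,a,2^*)\le K(N^2/4,2^*)\qquad(N\ge3,\ a\in\R).
\end{equation}
To see this, test with $\bU((x-x_0)/\varepsilon)$, where $\bU\in\mathcal D$ is radial and $|x_0|=1$, and let $\varepsilon\to0$.

\subsection{A Sobolev inequality on hypersurfaces}
For a hypersurface with unit normal $\nu$ we write $A=\nabla\nu$ and $H=\operatorname{tr}A$. The sharp $L^2$ Michael-Simon inequality is the subject of the recent preprint of Case and Mengesha \cite{CaM}; see also \cite{XZ} for minimal immersions. We claim no novelty for the next lemma, but prove the form we need. The proof uses Brendle's Alexandrov-Bakelman-Pucci method \cite{Br}, with a weight suggested by \cite{CNV}.

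\begin{lemma}\label{L2}
Let $n\ge3$, let $\Sigma\subset\R^{n+1}$ be a smooth closed hypersurface, and let $\psi>0$ be smooth on $\Sigma$. Then
\[
\int_\Sigma\frac4{n(n-2)}|\nabla\psi|^2+\frac{H^2}{n^2}\psi^2\ge\omega^{\frac2n}\left(\int_\Sigma\psi^{\frac{2n}{n-2}}\right)^{\frac{n-2}n}.
\]
\end{lemma}

\begin{proof}
By subadditivity of $y\mapsto y^{(n-2)/n}$ we may assume that $\Sigma$ is connected. Put $h=H/n$ and $\eta=\psi^{2/(n-2)}$.

\textbf{Step 1.} We find $\phi\in C^\infty(\Sigma)$ and $\mu>0$ such that, for $\epsilon=1$,
\begin{equation}\label{HJ}
\tfrac2n\Delta\phi=\eta\,(\mu+|\nabla\phi|^2)-\epsilon h^2/\eta.
\end{equation}
We use the continuity method in $\epsilon\in[0,1]$. The unknowns are $\mu\in\R$ and $\phi\in C^{2,1/2}$ with mean zero, and $(\phi,\mu)=(0,0)$ is a solution for $\epsilon=0$. The linearization
\[
(\dot\phi,\dot\mu)\mapsto\tfrac2n\Delta\dot\phi-2\eta\nabla\phi\cdot\nabla\dot\phi-\eta\dot\mu
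\]
is Fredholm of index zero. It is injective: evaluation at the extrema of $\dot\phi$ gives $\dot\mu=0$, and then the strong maximum principle gives $\dot\phi=0$. So the set of admissible $\epsilon$ is open.

Evaluating \eqref{HJ} at the extrema of $\phi$ gives $0\le\mu\le\max h^2/\eta^2$. At a maximum point of $|\nabla\phi|^2$, Bochner's formula and \eqref{HJ} give
\[
0\ge\tfrac1n(\Delta\phi)^2+\nabla\phi\cdot\nabla\Delta\phi+\mathrm{Ric}(\nabla\phi,\nabla\phi)\ge C^{-1}|\nabla\phi|^4-C(1+|\nabla\phi|^3).
\]
So $\nabla\phi$ is bounded, and $L^p$ and Schauder estimates show that the set is closed. If $\mu=0$ for $\epsilon=1$, the strong maximum principle makes $\phi$ constant. Then $H\equiv0$, which is impossible.

\textbf{Step 2.} For $\ell\in\R$ and $B=\int_\R(1+\zeta^2)^{\frac12-n}d\zeta$ we claim that
\begin{equation}\label{integral}
\int_\R(1+\tau^2)^{\frac12-n}(1-\ell^2+2\ell\tau)_+^n\,d\tau=B\Big(1+\frac n{n-2}\ell^2\Big).
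\end{equation}
We may take $\ell>0$. Put $w=\sqrt{1-\ell^2+2\ell\tau}$ and $\zeta=(\tau-\ell)/w$. Then
\[
1+\tau^2=w^2(1+\zeta^2),\qquad w=\ell\zeta+\sqrt{1+\ell^2+\ell^2\zeta^2},
\]
and the integral becomes $\frac1{3\ell}\int_\R(1+\zeta^2)^{\frac12-n}\frac{d(w^3)}{d\zeta}\,d\zeta$. The odd part of $w^3$ is $4\ell^3\zeta^3+3\ell(1+\ell^2)\zeta$, and $\int\zeta^2(1+\zeta^2)^{\frac12-n}d\zeta=B/(2n-4)$. This gives \eqref{integral}.

\textbf{Step 3.} Given $\xi\in\R^{n+1}$, let $x$ minimize $\phi(x)-\xi\cdot x$ on $\Sigma$. Then $\xi=\nabla\phi(x)+y\nu(x)$ for some $y\in\R$, and $D^2\phi+yA\ge0$ at $x$. At such points the Jacobian of $(x,y)\mapsto\nabla\phi+y\nu$ is $\det(D^2\phi+yA)\le(\frac1n\Delta\phi+yh)^n$. With $R^2=\mu+|\nabla\phi|^2$, the area formula gives
\[
\int_{\R^{n+1}}(\mu+|\xi|^2)^{\frac12-n}d\xi\le\int_\Sigma\int_\R(R^2+y^2)^{\frac12-n}\Big(\frac{\eta R^2-h^2/\eta}2+hy\Big)_+^ndy.
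\]
The left side is
\[
B\int_{\R^n}(\mu+|\xi'|^2)^{1-n}d\xi'=2^{-n}B\,\frac{2(n-1)}{n-2}\,\omega\mu^{1-\frac n2}.
\]
On the right we use \eqref{integral} with $y=R\tau$ and $\ell=h/(\eta R)$. Writing $\mathcal A=\int\eta^nR^2$ and $\mathcal B=\int h^2\psi^2$, we obtain
\begin{equation}\label{abp1}
\frac{2(n-1)}{n-2}\,\omega\mu^{1-\frac n2}\le\mathcal A+\frac n{n-2}\mathcal B.
\end{equation}
Put $\mathcal M=\int\eta^n$ and $\mathcal G=\int\eta^{n-4}|\nabla\eta|^2=\frac4{(n-2)^2}\int|\nabla\psi|^2$. Testing \eqref{HJ} with $\eta^{n-1}$ gives
\[
\mathcal A-\mathcal B=-\frac{2(n-1)}n\int\eta^{n-2}\nabla\eta\cdot\nabla\phi\le\frac{n-1}n(\mathcal A-\mu\mathcal M+\mathcal G).
\]
Thus $\mathcal A\le n\mathcal B+(n-1)(\mathcal G-\mu\mathcal M)$. Inserting this in \eqref{abp1} and using the weighted arithmetic-geometric mean inequality,
\[
\mathcal B+\frac{n-2}n\mathcal G\ge\frac2n\,\omega\mu^{1-\frac n2}+\frac{n-2}n\,\mu\mathcal M\ge\omega^{\frac2n}\mathcal M^{\frac{n-2}n}.\qedhere
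\]
\end{proof}

\begin{lemma}\label{L3}
Let $n\ge3$, let $\Sigma\subset\Cy$ be a smooth closed hypersurface, and let $\psi>0$ be smooth on $\Sigma$. Put $\kappa=\nabla^\Sigma\ln\psi$, and let $z$ be the part of $\be$ tangent to $\Sigma$. Then
\[
\int_\Sigma\psi^2\Big(\frac{4|\kappa|^2}{n(n-2)}+\frac{H^2}{n^2}+1-\frac2n|z|^2\Big)\ge\omega^{\frac2n}\left(\int_\Sigma\psi^{\frac{2n}{n-2}}\right)^{\frac{n-2}n}.
\]
\end{lemma}

\begin{proof}
Let $\nu_0=\be\cdot\nu$, so that $\nu_0^2+|z|^2=1$. In the Euclidean metric $e^{2t}g_\Cy$, the mean curvature of $\Sigma$ is $e^{-t}(H+n\nu_0)$. Lemma \ref{L2}, applied to $e^{-(n-2)t/2}\psi$, bounds the right side by
\[
\int_\Sigma\psi^2\Big(\frac4{n(n-2)}\Big|\kappa-\frac{n-2}2z\Big|^2+\Big(\frac Hn+\nu_0\Big)^2\Big).
\]
Since $\be$ is parallel, $\dv_\Sigma z=-H\nu_0$. Hence $\int_\Sigma\psi^2(2\kappa\cdot z-H\nu_0)=0$, and the cross terms cancel.
\end{proof}

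\section{Criteria for symmetry and symmetry breaking-Proof of Theorem \ref{T3}}\label{crit}

In this section $m$, $\beta$ and $\Lambda>0$ are arbitrary, and $Q=Q_{\beta,\Lambda}$. Under the hypotheses of (A) or (B) we prove
\begin{equation}\label{goal}
Q(\bV)\ge K(\Lambda,q)\|\bV\|_q^2+\varepsilon\|\bZ\|_2^2
\end{equation}
for some $\varepsilon\ge0$ independent of $\bV$, with $\varepsilon>0$ under the strict hypotheses. It suffices to consider $\bU\in\mathcal D\setminus\{0\}$, because \eqref{goal} extends to $X_a$ by continuity. If $\varepsilon>0$, every extremal has $\bZ=0$, and so is a multiple of a field \eqref{ext}. We write $W=|\bV|$.

\begin{proof}[Proof of (A)]
The theorem of \cite{DEL}, in its form on the cylinder, states that
\[
\int_\Cy|\nabla w|^2+\Lambda'w^2\ge K(\Lambda',q)\|w\|_q^2,\qquad w\in H^1(\Cy),
\]
whenever $N\ge2$, $2<q<2^*$ and $0<\Lambda'\le4n/(q^2-4)$. For $N\ge3$ it extends to $q=2^*$ by continuity. Apply it with $\Lambda'=\Lambda/c$ and $w(t,\sigma)=W(t/\sqrt c,\sigma)$. This gives
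\[
\int_\Cy|\partial_tW|^2+c|\nabla_\sigma W|^2+\Lambda W^2\ge K(\Lambda,q)\|W\|_q^2.
\]
We have $|\partial_t\bV|\ge|\partial_tW|$ and $|\nabla_\sigma\bV|\ge|\nabla_\sigma W|$ almost everywhere. The remaining part of $Q$ is $\int(1-c)|\nabla_\sigma\bV|^2+\beta|\bZ|^2$, which we estimate by \eqref{gap}. We get \eqref{goal} with $\varepsilon=\delta-c(m^2+1)$.
\end{proof}

\begin{proof}[Proof of (B)]
Put
\[
\gamma=\frac{q+2}2,\qquad\theta=1-\frac1\gamma=\frac q{q+2}.
\]
By Sard's theorem, for almost every $s$ the level set $\Sigma_s=\{u=s\}\subset\Cy$ is either empty or a smooth closed hypersurface on which $W>0$.

\textbf{Step 1: splitting the energy.} On $\{\bV\ne0\}$ let $\nu=\bV/W$, the unit normal of the level sets. Let $A$, $H$, $z$ and $\nabla^\Sigma$ refer to these level sets, and put
\[
\psi^2=e^{mt}W,\qquad\kappa=\nabla^\Sigma\ln\psi,\qquad p=\partial_\nu\ln W,\qquad D=p+H/\gamma.
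\]
Since $|\nabla u|=e^{-mt}W$ and $\nabla^\Sigma t=z$, we have
\[
\nabla^\Sigma\ln W=2\kappa-mz,\qquad\nabla_\nu\nu=\nabla^\Sigma\ln|\nabla u|=2\kappa-2mz.
\]
Therefore $|\bZ|=W|z|$, $\dv\bV=W(p+H)$ and
\[
|\nabla\bV|^2=W^2\big(p^2+|A|^2+8|\kappa|^2-12m\,\kappa\cdot z+5m^2|z|^2\big).
\]
By \eqref{bochner},
\[
\int|\nabla\bV|^2=\int\theta|\nabla\bV|^2+\frac1\gamma\Big((\dv\bV)^2+(m^2-n+1)|\bZ|^2\Big).
\]
Also $\theta p^2+\frac1\gamma(p+H)^2=D^2+\frac\theta\gamma H^2$, and $\nabla\bV=0$ almost everywhere on $\{\bV=0\}$. The coarea formula turns $W^2\,dt\,d\sigma$ into $\psi^2\,d\Sigma_s\,ds$. We obtain the identity
\begin{equation}\label{split}
Q(\bV)=\int_\R\int_{\Sigma_s}\psi^2(D^2+F)\,ds,
\end{equation}
where
\begin{align*}
(q+2)(F-\Lambda)={}&\frac{2q}{q+2}H^2+q|A|^2+8q|\kappa|^2-12qm\,\kappa\cdot z\\
&+\big((5q+2)m^2+(q+2)\beta-2(n-1)\big)|z|^2.
\end{align*}
Define
\[
G=1+\frac{q-2}{q+2}\Big(\frac{4|\kappa|^2}{n-2}+\frac{H^2}n-2|z|^2\Big).
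\]
Since $|A|^2\ge H^2/n$,
\[
(q+2)(F-\Lambda G)\ge\Big(\frac{2q}{q+2}+\frac{q-\Lambda(q-2)}n\Big)H^2+M_{11}|2\kappa|^2+2M_{12}\,2\kappa\cdot z+M_{22}|z|^2,
\]
where $M=M(q)$. The hypotheses of (B) thus give $F\ge\Lambda G+\varepsilon|z|^2$, with $\varepsilon>0$ if $M(q)$ is positive definite. Put
\[
T(s)=\int_{\Sigma_s}\psi^2D^2,\qquad E(s)=\int_{\Sigma_s}\psi^2G,\qquad I(s)=\int_{\Sigma_s}\psi^2W^{q-2}.
\]
Then \eqref{split} and the coarea formula yield
\begin{equation}\label{red}
Q(\bV)\ge\int_\R(T+\Lambda E)\,ds+\varepsilon\|\bZ\|_2^2,\qquad\|\bV\|_q^q=\int_\R I\,ds.
\end{equation}

\textbf{Step 2: the flux.} The field $W^{\gamma-1}\bV$ is $C^1$ with compact support. Its divergence is $\gamma W^\gamma D$ on $\{\bV\ne0\}$ and zero elsewhere. By the coarea formula,
\[
J(s):=\int_{\{u<s\}}\dv(W^{\gamma-1}\bV)
\]
is absolutely continuous, and $J'(s)=\gamma\int_{\Sigma_s}W^{\gamma-2}\psi^2D$ almost everywhere. By the divergence theorem, $J$ vanishes for large $|s|$, and $J(s)=\int_{\Sigma_s}W^\gamma$ at regular values. In particular $J\ge0$, and we define $v\ge0$ by $J=\omega v^\gamma$.

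Since $2\gamma-4=q-2$, the Cauchy-Schwarz inequality gives $J'^2\le\gamma^2TI$. Equivalently,
\begin{equation}\label{flux}
\omega^2v^qv'^2\le TI\qquad\text{almost everywhere on }\{v>0\}.
\end{equation}

\textbf{Step 3: the estimate on a level set.} Let $\vartheta=n\frac{q-2}{q+2}$. Then $0<\vartheta\le1$, because $q\le2^*$, and $q-2=2\vartheta\gamma/n$. Denote by $Y$ the left side in Lemma \ref{L3} for $\Sigma=\Sigma_s$, and put $P=\int_{\Sigma_s}\psi^2$. Then $E=\vartheta Y+(1-\vartheta)P\ge0$. H\"older's inequality and Lemma \ref{L3} give
\begin{equation}\label{level}
I\le J^{\frac{2\vartheta}n}\Big(\int_{\Sigma_s}\psi^{\frac{2n}{n-2}}\Big)^{\frac{(n-2)\vartheta}n}P^{1-\vartheta}\le v^{q-2}\,Y^\vartheta P^{1-\vartheta}\le v^{q-2}E.
\end{equation}
Together with \eqref{flux}, this shows that $TE\ge\omega^2v^2v'^2$ almost everywhere on $\{v>0\}$.

\textbf{Step 4: integration in $s$.} Let $\bar v=\max v>0$. By \eqref{level},
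\[
T+\Lambda E-\Lambda\bar v^{2-q}I\ge T+\Lambda E\big(1-(v/\bar v)^{q-2}\big)\ge0.
\]
On $\{v>0\}$ the middle expression is at least $2\omega\sqrt\Lambda\,v|v'|\sqrt{1-(v/\bar v)^{q-2}}$. The function $v$ goes from $0$ to $\bar v$ and back to $0$, so
\[
\int(T+\Lambda E)\,ds\ge\Lambda\bar v^{2-q}\|\bV\|_q^q+4\omega\sqrt\Lambda\,\bar v^2\int_0^1y\sqrt{1-y^{q-2}}\,dy.
\]
Since $\int v_*'^2=2\sqrt\Lambda\int_0^1y\sqrt{1-y^{q-2}}\,dy$, \eqref{moments} shows that the right side equals
\[
\frac q2\Lambda\Big(\frac2q\,\bar v^{2-q}\|\bV\|_q^q+\frac{q-2}q\,\Theta\bar v^2\Big)\ge\frac q2\Lambda\Theta^{1-\frac2q}\|\bV\|_q^2=K(\Lambda,q)\|\bV\|_q^2.
\]
With \eqref{red} this proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of (C)]
As in \cite{FS}, we perturb by a first spherical harmonic $y(\sigma)$, normalized by $\int_{\Sp^n}y^2=\omega$. Put $g=v_*'-mv_*$ and
\[
\bV_*=v_*\be,\qquad\bV_1=e^{mt}\nabla(e^{-mt}v_*y)=gy\,\be+v_*\nabla_\sigma y.
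\]
Cutting off in $t$ shows that both correspond to elements of $X_a$. They are $Q$-orthogonal, and $|\bV_1|\le Cv_*$. Taylor's formula and $Q(\bV_*)=\frac q2\Lambda\Theta$ give
\[
Q(\bV_*+\epsilon\bV_1)-K(\Lambda,q)\|\bV_*+\epsilon\bV_1\|_q^2=\epsilon^2S+o(\epsilon^2),
\]
where
\[
S=Q(\bV_1)-\frac q2\Lambda\omega\int v_*^{q-2}\big((q-1)g^2+nv_*^2\big)dt.
\]
Because $\int|\nabla_\sigma^2y|^2=\int|\nabla_\sigma y|^2=n\omega$,
\[
Q(\bV_1)=\omega\int g'^2+(\Lambda+n)g^2+n\big(v_*'^2+(\Lambda+1+\beta)v_*^2\big)dt.
\]
The operator $\mathcal L=-\partial_t^2+\Lambda-\frac{q(q-1)}2\Lambda v_*^{q-2}$ satisfies $\mathcal Lv_*'=0$ and $\mathcal Lv_*=-\frac{q(q-2)}2\Lambda v_*^{q-1}$. By the equation for $v_*$ and \eqref{moments},
\[
S=\omega\int g\,\mathcal Lg+n(v_*'^2+\delta v_*^2)\,dt=\frac\Theta4\Big(n(q+2)\delta-(q-2)\Lambda(2qm^2-n)\Big).
\]
This is negative under the hypothesis of (C).
\end{proof}

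\section{Nonlinear CKN inequalities for curl-free vector fields-Proof of Theorem \ref{T1}}

We first simplify criterion (B). Let $N\ge4$ and $\Lambda\le N^2/4$. The function $q+\frac{2(N-1)q}{q+2}-\Lambda(q-2)$ is concave in $q$. It is positive at $q=2$, and equals $\frac{N^2-4\Lambda}{N-2}$ at $q=2^*$. So the scalar condition in (B) holds for all $q\in(2,2^*]$.

Next, $M(q)$ is affine in $q$. The matrix $M(2)$ is positive definite if and only if
\begin{equation}\label{E2}
3m^2+4\beta>2(N-2).
\end{equation}
At the other endpoint,
\[
M^*:=\frac{N-2}4M(2^*)=\begin{pmatrix}N-\frac\Lambda{N-3}&-\frac32Nm\\[4pt]-\frac32Nm&(3N-1)m^2+(N-1)\beta-\frac{(N-2)^2}2+2\Lambda\end{pmatrix}.
\]
If \eqref{E2} holds and $M^*\ge0$, then $M(q)$ is positive definite for $2<q<2^*$. For $a=0$ both problems have $\Lambda=N^2/4$, $\beta=N-6$ and $m=\frac N2-2$. Then \eqref{E2} holds for $N\ge7$, and
\begin{equation}\label{corner}
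M^*=\frac34N(N-4)\begin{pmatrix}\frac1{N-3}&-1\\-1&N-3\end{pmatrix}\ge0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
(1) The case $a=0$, $N\ge7$ follows from the remarks above. Let $N\ge9$ and $a>0$, and put $\rho=\frac N2-a=m+2$. Then $\rho\ge\sqrt{N+9}$, and $\Lambda=\rho^2-2\rho+N<N^2/4$.

\textbf{Case 1:} $\rho^2\ge2N-3$. We use (B). Condition \eqref{E2} reads $3\rho^2+4\rho>6N+8$. For $N=9$ it follows from $\rho^2\ge18$. For $N\ge10$ it follows from $\rho^2\ge2N-3$ and $\rho\ge\sqrt{19}>17/4$.

We have $M^*_{11}>0$, and
\begin{align*}
(N-3)\det M^*={}&(N^2-4N-m^2-2m)\Big((3N+1)m^2+4Nm-\tfrac32N^2+7N-4\Big)\\
&-\tfrac94N^2(N-3)m^2.
\end{align*}
Expanding shows that this equals $a\,g(\rho)$, where
\[
g(\rho)=\rho^2\Big((3N+1)\rho+\tfrac32(N^2-9N-4)\Big)-4(N^2-7N-2)\rho-N(3N^2-16N+34).
\]
The factor multiplying $\rho^2$ is positive, so replacing $\rho^2$ by $2N-3$ gives
\[
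g(\rho)\ge\rho(2N^2+21N+5)-\tfrac{31}2N^2-\tfrac{11}2N+18>N\Big(\rho(2N+21)-\tfrac{31}2N-\tfrac{11}2\Big).
\]
Now $2N+21=(2N-3)+24\ge2\sqrt{24(2N-3)}$. Hence, for $N\ge9$,
\[
\rho(2N+21)>\tfrac{39}4(2N-3)>\tfrac{31}2N+\tfrac{11}2.
\]
Thus $M^*$ is positive definite, and strict symmetry holds for all $q$.

\textbf{Case 2:} $\rho^2<2N-3$. We use (A). In this case $N\ge13$, $\rho>9/2$ and $8\le\delta<N-4$. Substituting $\rho^2=N+1+\delta$, we find
\[
\Lambda<2N-8+\delta,\qquad m^2+1=\rho^2-4\rho+5<N-12+\delta.
\]
Since $q\le2^*$,
\[
c\le\frac{4\Lambda}{(N-2)^2}<\frac{12(N-4)}{(N-2)^2}\le1.
\]
To obtain $c(m^2+1)<\delta$ it suffices to check that
\[
4(2N-8+\delta)(N-12+\delta)\le(N-2)^2\delta\qquad\text{for }8\le\delta\le N-4.
\]
By convexity only the endpoints matter. There the inequality reduces to $N(N-4)\le(N-2)^2$ and to $(N-14)^2\ge0$. This proves (1).

(2) For $a<0$ we have $\Lambda_1>\Lambda_0:=N^2/4$, so symmetry is broken by \eqref{conc}. Let $N\ge8$, and put $\beta_0=\beta_1+\Lambda_1-\Lambda_0=m^2+6m+2-\frac{N^2}4$. Then
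\[
Q_{\beta_1,\Lambda_1}(\bV)=Q_{\beta_0,\Lambda_0}(\bV)+(\Lambda_1-\Lambda_0)\|f\|_2^2.
\]
For the parameters $(\beta_0,\Lambda_0)$ we have
\[
M^*_{11}=\frac{3N(N-4)}{4(N-3)},\qquad M^*_{22}=(4N-2)m^2+6(N-1)m+\text{const}.
\]
So $\det M^*$ is a polynomial in $m$ of degree at most two. Its coefficient of $m^2$ is $\frac{3N(N-1)(N-8)}{4(N-3)}\ge0$, and its coefficient of $m$ is positive. By \eqref{corner} it vanishes at $m=\frac N2-2>0$. It is therefore positive for $m>\frac N2-2$, that is, for $a<0$.

Section \ref{crit} allowed arbitrary $\beta$ and $\Lambda$, so \eqref{goal} gives
\[
Q_{\beta_1,\Lambda_1}(\bV)\ge K(\Lambda_0,2^*)\|\bV\|_{2^*}^2+\varepsilon'\|\bV\|_2^2
\]
with $\varepsilon'>0$. Together with \eqref{conc}, this identifies the constant and excludes extremals.

(3) If $\delta<0$, then (C) holds for $q$ close to $2$. For $q=2^*$, (C) reads $\Lambda(2qm^2-n)>n^2\delta$. Let $\rho^2=N+\tau$ and $N\to\infty$. Then $\Lambda\sim2N$, $2qm^2-n\sim3N$ and $\delta=\tau-1$. So (C) holds for large $N$ when $\tau<7$.
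\end{proof}

Corollary \ref{C1} is the case $a=0$ of Theorem \ref{T1}(1).

\begin{proof}[Proof of Corollary \ref{C2}]
As $R\to\infty$ we have, uniformly in $N$ and $a$,
\[
N/m^2\to0,\qquad1/m^2\to0,\qquad\Lambda_1/m^2\to1,\qquad\delta/m^2\to1.
\]
So the strict form of (A) applies when $c\le1-\varepsilon$.

Condition (C) can be written as $\frac{q-2}{q+2}\Lambda(2qm^2-n)>n\delta$, and its left side increases with $q$ when $R$ is large. It is therefore enough to check it at the exponent where $c=1+\varepsilon$. This exponent tends to $2$. There the left side equals
\[
\frac{4nc\,(2qm^2-n)}{(q+2)^2}=(1+\varepsilon+o(1))\,nm^2,
\]
which exceeds $n\delta$ for large $R$.
\end{proof}

\section{Weighted second order inequalities-Proof of Theorem \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T2}]
If $a>0$, then $\Lambda_2>N^2/4$, and symmetry is broken at $q=2^*$ by \eqref{conc}. Let $-\frac N2<a\le0$. Put $d=\frac{N-2}2$ and $\alpha=1+a\in(-d,1]$, so that
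\[
m=d-\alpha,\qquad\Lambda=(d+\alpha)^2,\qquad\beta=2d-4\alpha^2.
\]

\textbf{Case 1:} $N\ge3$ and $\alpha\le0$. Write $\alpha=-dy$ with $0\le y<1$. Then $c\le\Lambda/d^2=(1-y)^2\le1$, and
\[
(1-c)m^2\ge d^2y(2-y)(1+y)^2\ge4d^2y^2=4\alpha^2.
\]
Hence $\delta-c(m^2+1)=(1-c)(m^2+1)+\beta\ge2d>0$. By (A), strict symmetry holds for all $q$.

\textbf{Case 2:} $N\ge4$ and $0<\alpha\le1$. Here $\Lambda\le N^2/4$, and we use (B). The entries of $M^*=M^*(\alpha)$ are
\begin{gather*}
M^*_{11}=2(d+1)-\frac{(d+\alpha)^2}{2d-1},\qquad M^*_{12}=-3(d+1)(d-\alpha),\\
M^*_{22}=(6d+5)(d-\alpha)^2+4d^2+2d+4d\alpha-(8d+2)\alpha^2.
\end{gather*}
If $N\ge5$, both diagonal entries are concave in $\alpha$ and the off-diagonal entry is affine. Hence $M^*(\alpha)\ge(1-\alpha)M^*(0)+\alpha M^*(1)$. By \eqref{corner}, $M^*(1)\ge0$. The matrix $M^*(0)$ is positive definite, because at $\alpha=0$
\[
M^*_{11}\ge\tfrac32(d+1),\qquad M^*_{22}>6(d+1)d^2,\qquad(M^*_{12})^2=9(d+1)^2d^2.
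\]
If $N=4$, then directly
\[
M^*(\alpha)=(1-\alpha)\begin{pmatrix}3+\alpha&-6\\-6&17-\alpha\end{pmatrix},\qquad(3+\alpha)(17-\alpha)>36.
\]
So for all $N\ge4$, $M^*(\alpha)$ is positive definite if $\alpha<1$ and positive semidefinite if $\alpha=1$. This proves (2).

Finally, \eqref{E2} reads $3(d-\alpha)^2+4d>16\alpha^2$. For $N\ge7$ we have $d\ge\frac52$, so the left side is at least $\frac{27}4+10>16$. Thus $M(q)$ is positive definite for $2<q<2^*$, which proves (1).
\end{proof}

\end{document}
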